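\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{A shape theorem without monotonicity,\\ and infections with unequal speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a shape theorem for growth processes on $\Z^d$, $d\ge2$, whose infection rates may depend on the whole past. Monotonicity is replaced by an explicit inequality for the rates. As an application, we obtain an exact limit shape for an infection in a dense population of simple random walks, with arbitrary speeds for infected and susceptible particles. The model differs from the one studied by Dauvergne and Sly in three ways: the first infected particle at each site stays there, it also transmits at a distance, and particles are born and die. The last two rates may be arbitrarily small. The proof rests on a derivative formula in which the non-monotone terms are controlled by ties between competing infections.
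\end{abstract}

\section{Introduction}

In the SI process, a Poisson field of particles of density $\mu$ performs simple random walks on $\Z^d$. A particle jumps at rate $D_S$ while susceptible and at rate $D_I$ once infected, and the infection passes between particles at the same site. Dauvergne and Sly \cite{DS} proved that it spreads at a linear rate for all $\mu,D_S,D_I>0$. For $d\ge2$, a limit shape is known when $D_S=D_I$ and when $D_S=0$. In these two cases an earlier infection never delays a later one. In general it can, because it changes the motion of the particle, and subadditivity is lost.

We prove a shape theorem that does not need monotonicity, and apply it to the following version of the process. Fix $d\ge2$, $\alpha>2d+1$ and $\beta,\kappa>0$, and write $|\cdot|$ for the $\ell^1$-norm. Start with one {\bf settled} infected particle at the origin and a Poisson field of {\bf mobile} susceptible particles of density $\mu$.
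\begin{enumerate}[label=(\alph*)]
\item Mobile particles walk at rate $D_S$ or $D_I$ according to their type. A particle that shares a site with an infected particle becomes infected.
\item An infected particle at a site with no settled particle settles, and stays there forever.
\item A settled particle at $y$ infects each susceptible particle at $x$ at rate $\beta|x-y|^{-\alpha}$.
\item Mobile particles die at rate $\kappa$. Susceptible ones are born at each site at rate $\kappa\mu$.
\end{enumerate}
Let $A_t$ be the set of sites with a settled particle. A particle is infected exactly when it lies in $A_t$. We say that $A_t$ {\bf has a limit shape} if there is a deterministic compact convex set $\cK\subset\R^d$, with $0$ in its interior, such that almost surely, for every $\ep\in(0,1)$ and all large $t$,
\[
(1-\ep)t\cK\cap\Z^d\subset A_t\subset(1+\ep)t\cK .
\]

\begin{theorem}\label{T:SI}
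For all $D_S,D_I\ge0$ and $\beta,\kappa>0$, the set $A_t$ has a limit shape whenever $\mu\ge\mu_0(d,\alpha,D_S,D_I,\beta,\kappa)$.
\end{theorem}

This falls short of a shape theorem for the original SI process, which we do not prove. The threshold $\mu_0$ that we obtain diverges as $\beta$ or $\kappa$ tends to $0$.

Theorem \ref{T:SI} follows from a general criterion, which is our main result. An {\bf age vector} is a finitely supported $a\in[0,\infty)^{\Z^d}$. Suppose we are given nonnegative functions $\la_{yx}(a)$ for all sites $y\ne x$. The {\bf growth process with memory} is defined by infection times $T(x)$, with $T(0)=0$. At time $t$ the infected set is $A_t=\{x:T(x)\le t\}$ and the ages are $a_w=(t-T(w))^+$. Each $y\in A_t$ infects each $x\notin A_t$ at rate $\la_{yx}(a)$. We make three standing assumptions.
\begin{enumerate}[label=(G\arabic*)]
\item The rates are invariant under translations of $\Z^d$.
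\item There are $\underline\la,\overline\la>0$ and $\alpha>2d+1$ such that $\la_{yx}\le\overline\la|x-y|^{-\alpha}$ always, and $\la_{yx}\ge\underline\la$ when $|x-y|=1$.
\item For each finite $A$, the function $\la_{yx}$ is Lipschitz on $[0,\infty)^A$. It is $C^1$ on the set of points of $(0,\infty)^A$ with distinct coordinates.
\end{enumerate}

\begin{theorem}\label{T:general}
Let $d\ge2$ and assume (G1)--(G3). Suppose that for every finite $A$, at all points of $(0,\infty)^A$ with distinct coordinates,
\begin{equation}\label{E:criterion}
\Big|\frac{\partial\la_{yx}}{\partial a_w}\Big|\le\frac1{12}\,\la_{yx}\,\la_{wx}
\qquad\text{for all distinct }y,w\in A\text{ and all }x\notin A.
\end{equation}
Then $A_t$ has a limit shape. Moreover, there is $c>0$ such that for all large $|x|$, the time $T(x)$ is within $|x|^{1-c}$ of its median with probability at least $1-|x|^{-c}$.
\end{theorem}

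\begin{remark}
Condition \eqref{E:criterion} limits how quickly the age of $w$ can change the rate $\la_{yx}$. It does not limit the sign or the total size of the change, and even cumulative rates need not be monotone. For example, let $g$ decrease smoothly and slowly from $1$ to $1/4$. For neighbours $y\sim x$ set $\la_{yx}=g(\sum_{w\sim x,\,w\ne y}a_w)$, and let all other rates be $0$. If two neighbours of $x$ are infected at times $0$ and $s$, the cumulative rate at $x$ up to time $t$ has $s$-derivative $1-g(s)-g(t-s)$. This is positive when $s$ and $t-s$ are large.

The exponent $2d+1$ cannot be lowered. Rates that ignore the ages give long-range first passage percolation, which grows superlinearly for $2d<\alpha<2d+1$ \cite{CD}.
\end{remark}

Our second application is to multi-particle diffusion limited aggregation (MDLA). Particles start from a Poisson field of density $\mu$ and walk at rate $D_S>0$ with a symmetric step law $p$. The aggregate starts from $A_0=\{0\}$. When a particle at $x\notin A_t$ tries to jump into $A_t$, the site $x$ joins the aggregate. Particles on the aggregate are frozen.

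\begin{theorem}\label{T:MDLA}
Let $d\ge2$, and suppose that $|x|^\alpha p(x)$ is bounded above and away from $0$ for $x\ne0$, where $\alpha>2d+1$. Add births and deaths as in rule (d), with any $\kappa>0$. Then MDLA has a limit shape for all large enough $\mu$.
\end{theorem}

\subsection{Proof Sketch}

We work in a box and fix a target site $z$. The aim is to bound the effect of infecting one extra site $o$. We do this by postponing the extra infection continuously until it has no effect. Colour its descendants red and all other infected sites blue, and let $h(s)$ be the probability that $z$ is red when the extra infection is scheduled for time $s$.

To differentiate in $s$, we shift all red infection times together. The rates depend only on ages, so interactions within one colour drop out. Two kinds of terms remain. A {\bf tie} occurs when red and blue reach a site at the same moment. Ties only change the colour of that site, and they always decrease $h$. A {\bf switch} occurs when the ages of one colour change the rates of the other, so that an infection is created or suppressed. Switches have no definite sign, and each one can cause further switches.

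By \eqref{E:criterion}, the rate of switches at a site is at most one sixth of the rate of ties there. The effect of a switch is again the effect of one extra infection, but with fewer uninfected sites left. We can therefore bound it by induction, and find that switches cancel at most half of the contribution of ties. Since $h$ is a probability, the total weight of ties is bounded, and hence so is the total weight of switches. These bounds do not depend on the size of the box.

A second induction applies the same formula to the expected infection time of $z$. It gives a triangle inequality with a sublinear error and a subquadratic variance bound, which together imply Theorem \ref{T:general}.

For the particle systems, we average out the mobile particles. This leaves a growth process with memory whose rates are proportional to $\mu$. The left side of \eqref{E:criterion} is then of order $\mu$ and the right side is of order $\mu^2$.

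\subsection{Prior work}

Shape theorems by subadditivity go back to Richardson \cite{Ric}. The case $D_S=0$ of the SI process is the frog model, whose shape theorem is due to Alves, Machado and Popov \cite{AMP} and to Ram\'irez and Sidoravicius \cite{RS}. Kesten and Sidoravicius \cite{KS05,KS08} treated $D_S=D_I$. As discussed in \cite{DS}, their shape theorem depends heavily on monotonicity.

The closest result for unequal speeds is that of B\'erard and Ram\'irez \cite{BR}. They introduced the remanent model, in which a site remains infectious once it has been visited. Using a renewal structure, they proved a law of large numbers and a central limit theorem for $d=1$ and $D_I\ge D_S$. Rule (b) is a form of remanence. Birkner, Callegaro and \v Cern\'y \cite{BCC} recently proved a one-dimensional shape theorem for a different class of non-monotone population models. For MDLA, linear growth at high density was shown by Sidoravicius and Stauffer \cite{SS} for the exclusion version and by Sly \cite{Sly} for independent walks. The shape theorem is posed as a problem in \cite{Sly}.

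Several of our tools are standard. The conditional Poisson description of the particles is of the kind used in \cite{Sly,DS}. The derivative formula is a likelihood-ratio identity in the spirit of Russo's formula, applied to a two-type competition as in \cite{HP}. The principle that distinct geodesics cannot stay close for long appears in another form in \cite{DEP}. The variance bound follows Kesten's martingale method \cite{Kes}, and Lemma \ref{L:paths} is a greedy lattice animal estimate in the style of \cite{CGGK,Mar}. To our knowledge, criterion \eqref{E:criterion} and the induction that bounds switches by ties are new.

\subsection{Future work}

Rules (c) and (d) each have a specific role. Transmission at a distance allows a tie wherever one site can influence another. Births and deaths keep this influence local, even where the front has stalled for a long time. Removing either rule would need a version of \eqref{E:criterion} that is allowed to fail on rare configurations.

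\subsection{Outline of the paper}

Section \ref{S:memory} bounds the effect of one extra infection. Section \ref{S:shape} deduces Theorem \ref{T:general}, and Section \ref{S:particles} deduces Theorems \ref{T:SI} and \ref{T:MDLA}. Two routine points are deferred: the Poisson description of the particles (Section \ref{S:Poisson}) and a bound on fast paths (Section \ref{S:paths}). The constants $c,C>0$ may change from line to line. In Sections \ref{S:memory}, \ref{S:shape} and \ref{S:paths} they depend only on $d,\alpha,\underline\la,\overline\la$. We write $\eta=\alpha-2d-1>0$.

\section{Growth processes with memory}\label{S:memory}

Throughout this section we assume the hypotheses of Theorem \ref{T:general}.

\subsection{Constructing the process}

Give each ordered pair $(y,x)$ an independent Poisson clock of rate $\overline\la|x-y|^{-\alpha}$, started at time $T(y)$. If it rings while $x$ is uninfected, then $y$ infects $x$ with probability $\la_{yx}/(\overline\la|x-y|^{-\alpha})$. The total rate is at most $C|A_t|$, so the process does not explode. If $y$ infects $x$, we call $y$ the {\bf parent} of $x$. In that case $T(x)-T(y)\ge\omega_{yx}$, where $\omega_{yx}$ is the waiting time for the first ring of the clock.

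The {\bf box process} lives on $V=[-N,N]^d\cap\Z^d$ and has rates $\la_{yx}+N^{-\alpha}$ for $y,x\in V$. These rates still satisfy (G3) and \eqref{E:criterion}. They also satisfy (G2) once we enlarge $\overline\la$ by $(2d)^\alpha$, which we now do. We always take $N$ large.

\begin{lemma}\label{L:wait}
In either process, given the past at a finite stopping time $t$, a site at distance $r$ from $A_t$ is uninfected at time $t+u$ with probability at most $2^re^{-\underline\la u/2}$.
\end{lemma}

\begin{proof}
The distance decreases at rate at least $\underline\la$ until it is $0$. The waiting time is thus dominated by a sum of $r$ independent exponentials of rate $\underline\la$. Apply the exponential Markov inequality.
\end{proof}

A {\bf path} is a finite sequence of distinct sites $y_0,\dots,y_k$. Its length is $\sum_i|y_i-y_{i-1}|$ and its weight is $\sum_i\omega_{y_{i-1}y_i}$.

\begin{lemma}\label{L:paths}
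There is $\ep_0>0$ such that, for $L\ge2$, the probability that some path from $0$ has length at least $L$ and weight at most $\ep_0L$ is at most $CL^{-c}$. If only steps of length at most $L/\log^4L$ are allowed, it is at most $Ce^{-c\log^2L}$.
\end{lemma}

The proof is in Section \ref{S:paths}. For the rest of Section \ref{S:memory} we work with the box process and write $\la_{yx}$ for its rates.

A {\bf state} $\xi$ consists of a time $t$, a nonempty set $A\subset V$, and distinct infection times $T(w)\le t$ for $w\in A$. We write $\P_\xi$ for the law of the process started from $\xi$, and $\xi_u$ for its state at time $u$. For $x\notin A$, let $\xi^x$ be obtained by infecting $x$ at time $t$. The law $\P_{\xi^x}$ makes sense even if two infection times now coincide. Set
\[
r_x=\operatorname{dist}(x,A),\qquad \Lambda_x=\sum_{y\in A}\la_{yx}\le Cr_x^{d-\alpha}.
\]
Fix a target $z\in V$. Counting each site as its own descendant, define
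\[
\Pi_x=\Pi_x(\xi)=\P_{\xi^x}(z\text{ is a descendant of }x).
\]
This is $0$ if $z\in A$. Otherwise
\begin{equation}\label{E:floor}
\Pi_x\ge cN^{-\alpha},
\end{equation}
since for $x\ne z$ the site $x$ always supplies at least $N^{-\alpha}$ of the bounded rate $\Lambda_z$.

Inside time integrals these quantities are evaluated at the current state, with $y$ ranging over infected sites and $x$ over uninfected ones. The rates do not depend on the parents chosen so far. So by the compensation formula, for predictable $g_{yx}\ge0$,
\begin{equation}\label{E:line}
\E_\xi\int\sum_{y,x}\la_{yx}\Pi_x\,g_{yx}\,dt=\E_\xi\sum_{(y,x)}g_{yx}(T(x)).
\end{equation}
The last sum is over the parent--child steps on the line of descent from $A$ to $z$.

Set $L=N\log^5N$. By Lemma \ref{L:wait}, the box fills within time $CN\le\ep_0L$ except with probability $e^{-N}$. All steps have length at most $2dN\le L/\log^4L$. Lemma \ref{L:paths} and a union bound over starting points now give, from any state,
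\begin{equation}\label{E:short}
\P_\xi(\text{some line of descent in }V\setminus A\text{ has length at least }L)\le e^{-c\log^2N}.
\end{equation}

\subsection{A derivative formula}

Fix a state $\xi$ with time $t_0$ and infected set $A$, and a site $o\notin A$. For $s\ge t_0$, let $\P_s$ be the law of the process from $\xi$ with one added rule: if $o$ is still uninfected at time $s$, it is infected then, with no parent. Call this event $\cV_s$. On $\cV_s$, the descendants of $o$ are {\bf red}. All other infected sites are {\bf blue}. Write $\fR,\fB$ for the current red and blue sets, and split $\Lambda_x=\Lambda_x^\fR+\Lambda_x^\fB$ accordingly. Define
\[
b_{yx}=\sum_{w\in\fB}\frac{\partial\la_{yx}}{\partial a_w}\quad(y\in\fR),
\qquad
b_{yx}=-\sum_{w\in\fR}\frac{\partial\la_{yx}}{\partial a_w}\quad(y\in\fB).
\]
By \eqref{E:criterion}, we have $|b_{yx}|\le C\la_{yx}$ and
\begin{equation}\label{E:b}
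\sum_y|b_{yx}|\le\frac16\Lambda_x^\fR\Lambda_x^\fB .
\end{equation}

We consider two kinds of payoff $\phi$. The {\bf time payoff} is $T(z)$. For a {\bf label payoff}, give each $w\in A$ a label $f(w)\in[0,1]$, and give $o$ a label $f_o\in[0,1]$ on the event $\cV_s$. Every other site inherits the label of its parent, and $\phi=f(z)$. In both cases, let $\nabla_{yx}\phi$ be the jump in the conditional expectation of $\phi$ if $y$ infects $x$ at the current time. Set
\begin{align*}
h(s)&=\P_s(z\text{ is red}),\\
\tau(s)&=\E_s\big[(\Lambda_o\Pi_o)(\xi_{s-});\cV_s\big]+\E_s\int_s^\infty\sum_x\Lambda_x^\fR\Lambda_x^\fB\,\Pi_x\,dt,\\
\cE_\phi(s)&=\E_s\int_s^\infty\sum_{y,x}b_{yx}\nabla_{yx}\phi\,dt .
\end{align*}
The function $\tau$ measures ties and $\cE_\phi$ measures switches. Both time integrals vanish off $\cV_s$.

\begin{lemma}\label{L:derivative}
The function $s\mapsto\E_s\phi$ is locally absolutely continuous on $[t_0,\infty)$. It equals $\E_{\xi^o}\phi$ at $t_0$ and tends to $\E_\xi\phi$ as $s\to\infty$. For almost every $s$ the following hold.
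\begin{enumerate}[label=(\roman*)]
\item For the time payoff, $\frac d{ds}\E_s\phi=h(s)+\cE_\phi(s)$.
\item For a label payoff, $\big|\frac d{ds}\E_s\phi-\cE_\phi(s)\big|\le\tau(s)$.
\item For the label payoff $\phi=\one\{z\text{ is red}\}$, we have $h'(s)=-\tau(s)+\cE_\phi(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value at $t_0$ is immediate, and the limit follows from Lemma \ref{L:wait}. Write
\begin{equation}\label{E:split}
\E_s\phi=\E_\xi[\phi;T(o)<s]+\E_s[\phi;\cV_s].
\end{equation}
We begin with the second term. Let $U=V\setminus(A\cup\{o\})$, and write $\la_{yx}(t)$ for the rate at time $t$. On $\cV_s$, the parents and infection times $(\pi(x),T(x))_{x\in U}$ have density
\[
\rho=\exp\Big(-\int_{t_0}^s\Lambda_o\,dt\Big)\prod_{x\in U}\la_{\pi(x)x}(T(x))\exp\Big(-\sum_{y\ne x}I_{yx}\Big),
\]
where
\[
I_{yx}=\int_{t_0}^{T(x)}\one\{T(y)<t\}\,\la_{yx}(t)\,dt.
\]
Fix the parents, and hence the colours. Use the coordinates $T(x)$ for blue $x$ and $T(x)-s$ for red $x$. The only constraints are that each site is infected after $t_0$ and after its parent. Parent and child have the same colour, so in these coordinates the domain does not depend on $s$.

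By (G3), $\rho$ is locally Lipschitz in $s$. It is differentiable whenever all infection times are distinct, which for almost every choice of coordinates excludes only finitely many $s$. At a fixed time, increasing $s$ lowers the red ages and leaves the blue ages alone. At a time that moves with $s$, it raises the blue ages and leaves the red ages alone. Using the first description for blue $y$ and the second for red $y$, we get
\begin{align*}
\frac d{ds}\la_{\pi(x)x}(T(x))&=b_{\pi(x)x}(T(x)),\\
\frac d{ds}I_{yx}&=\int_{t_0\vee T(y)}^{T(x)}b_{yx}\,dt+\la_{yx}(T(x))\big(\one\{x\text{ red}\}-\one\{y\text{ red}\}\big)
\end{align*}
when $T(y)<T(x)$. With the convention $0/0=0$, define the bounded predictable processes
\[
\psi_{yx}=\frac{b_{yx}}{\la_{yx}}+\Lambda_x^\fR\,\one\{y\in\fB\}-\Lambda_x^\fB\,\one\{y\in\fR\}.
\]
They vanish as long as there are no red sites, and $\sum_y\la_{yx}\psi_{yx}=\sum_yb_{yx}$. Hence
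\[
\frac{d\rho}{ds}=\rho\,\big(S-\Lambda_o(\xi_{s-})\big),\qquad
S=\sum_{x\in U}\psi_{\pi(x)x}(T(x))-\int_s^\infty\sum_{y,x}\la_{yx}\psi_{yx}\,dt.
\]
The total rate is at least $\underline\la$ until the box is full, so $\rho$ decays exponentially in $\max_xT(x)$. We may therefore differentiate under the integral. In our coordinates a label payoff does not depend on $s$, while the time payoff has derivative $\one\{z\text{ is red}\}$. This gives the term $h(s)$ in (i).

The variable $S$ is the final value of a square-integrable martingale, which jumps by $\psi_{yx}$ when $y$ infects $x$. Its covariation with the conditional expectation of $\phi$ gives
\begin{align}
\E_s[\phi S;\cV_s]&=\E_s\int_s^\infty\sum_{y,x}\la_{yx}\psi_{yx}\nabla_{yx}\phi\,dt\notag\\
&=\cE_\phi(s)+\E_s\int_s^\infty\sum_x\sum_{y\in\fB,\,y'\in\fR}\la_{yx}\la_{y'x}\big(\nabla_{yx}\phi-\nabla_{y'x}\phi\big)\,dt.\label{E:ties}
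\end{align}
Changing the parent of $x$ does not affect the future dynamics. It only changes the labels of the descendants of $x$. So the difference in \eqref{E:ties} is $0$ for the time payoff and $(f(y)-f(y'))\Pi_x$ for a label payoff.

Finally, let $\Phi_y$ be the conditional expectation of $\phi$ if $y$ infects $o$ at time $s$. The first term of \eqref{E:split} is absolutely continuous, with derivative $\E_s[\sum_y\la_{yo}\Phi_y;\cV_s]$. Add to this the remaining term $-\E_s[\Lambda_o(\xi_{s-})\phi;\cV_s]$. By the same reasoning, the sum is $0$ for the time payoff, and for a label payoff it is
\[
\E_s\Big[\sum_y\la_{yo}\,(f(y)-f_o)\,\Pi_o;\ \cV_s\Big],
\]
evaluated at $\xi_{s-}$. All differences of labels lie in $[-1,1]$, and in case (iii) they equal $-1$. This proves the three claims.
\end{proof}

\subsection{An influence theorem}

In first passage percolation, an extra infection can change the ancestry of $z$ only by becoming an ancestor of $z$. The next theorem says that this remains true in law, up to a factor of $3$.

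\begin{theorem}\label{T:influence}
For every state $\xi$, every $o\notin A$ and every label payoff $\phi$,
\begin{equation}\label{E:influence}
|\E_{\xi^o}\phi-\E_\xi\phi|\le3\,\Pi_o(\xi).
\end{equation}
Moreover, $h$ is nonincreasing and $\int_{t_0}^\infty\tau(s)\,ds\le2\,\Pi_o(\xi)$.
\end{theorem}

\begin{proof}
We use induction on $|V\setminus A|$. Every state that contributes to $\cE_\phi(s)$ has all of $A\cup\{o\}$ infected, and no extra infection pending. In such a state, $\nabla_{yx}\phi$ is a difference of the form in \eqref{E:influence}, with $x$ given the label of $y$. The inductive hypothesis gives $|\nabla_{yx}\phi|\le3\Pi_x$. By \eqref{E:b},
\[
|\cE_\phi(s)|\le\tfrac12\tau(s)
\]
for every label payoff. This also holds in the base case $V\setminus A=\{o\}$, where $\cE_\phi=0$.

Lemma \ref{L:derivative}(iii) now gives $h'\le-\tau/2$. Since $h\ge0$ and $h(t_0)=\Pi_o(\xi)$, the last two claims follow. By Lemma \ref{L:derivative}(ii), $|\frac d{ds}\E_s\phi|\le\frac32\tau(s)$ for every label payoff. Integrating over $s$ gives \eqref{E:influence}.
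\end{proof}

\subsection{Bounding infection times}

Let $F(\xi)=\E_\xi T(z)$. Since $\alpha-d-1>d\ge2$, we can fix $\theta$ with $(\alpha-d-1)^{-1}<\theta<1/2$. Set
\[
\ell=N^\theta,\qquad \ep_N=L\,\ell^{\,d+1-\alpha}\le N^{-c}.
\]
The next proposition is an approximate form of monotonicity. An extra infection lowers $F$ by a nonnegative amount $H$, up to a sublinear error.

\begin{proposition}\label{P:time}
There is a constant $M$ such that the following holds for all large $N$, every state $\xi$ and every $o\notin A$. With $H=\int_{t_0}^\infty h(s)\,ds$,
\begin{align}
|F(\xi)-F(\xi^o)|&\le M(r_o+\ell)\,\Pi_o(\xi),\label{E:time1}\\
|F(\xi)-F(\xi^o)-H|&\le CN^{1-c}.\label{E:time2}
\end{align}
\end{proposition}

\begin{proof}
We may assume $z\notin A$, since otherwise both left sides vanish. Write $\Pi=\Pi_o(\xi)$. By Theorem \ref{T:influence} and Lemma \ref{L:wait},
\[
h(s)\le\min\big(\Pi,\ 2^{r_o}e^{-\underline\la(s-t_0)/2}\big).
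\]
Together with \eqref{E:floor}, this gives
\begin{equation}\label{E:H}
H\le C\,\Pi\,\big(r_o+1+\log(1/\Pi)\big)\le C_1(r_o+\ell)\,\Pi .
\end{equation}
Take $M=6C_1$. We prove \eqref{E:time1} by induction on $|V\setminus A|$, as before. Lemma \ref{L:derivative}(i), the bound \eqref{E:b} and the inductive hypothesis give
\begin{equation}\label{E:error}
|F(\xi)-F(\xi^o)-H|\le\frac M6\int_{t_0}^\infty\E_s\int_s^\infty\sum_x\Lambda_x^\fR\Lambda_x^\fB\,(r_x+\ell)\,\Pi_x\,dt\,ds .
\end{equation}
Sites with $r_x\le\ell$ contribute at most $2\ell\int\tau\le4\ell\,\Pi$ to the double integral.

For sites with $r_x>\ell$ we have $\Lambda_x^\fB(r_x+\ell)\le C\ell^{\,d+1-\alpha}$. By \eqref{E:line}, the quantity $\E_s\int\sum_x\Lambda_x^\fR\Pi_x\,dt$ is the expected number of red steps on the line of descent of $z$. There are none unless $z$ is red. So by \eqref{E:short} it is at most
\[
(L+1)\,h(s)+|V|\,e^{-c\log^2N}\,\P_s(\cV_s).
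\]
We have $\int\P_s(\cV_s)\,ds\le CN$. By \eqref{E:floor}, the second term therefore integrates to at most $\Pi$ when $N$ is large. Hence \eqref{E:error} is at most
\begin{equation}\label{E:error2}
\tfrac23M\ell\,\Pi+CM\ep_N(H+\Pi).
\end{equation}
Combining this with \eqref{E:H},
\[
|F(\xi)-F(\xi^o)|\le M(r_o+\ell)\,\Pi\,\Big(\frac16+\frac23+C(C_1+1)\ep_N\Big).
\]
The bracket is at most $1$ for large $N$, uniformly in the state. This closes the induction. Since $H\le CN$, the bound \eqref{E:error2} also gives \eqref{E:time2}.
\end{proof}

\section{The limit shape}\label{S:shape}

\subsection{Subadditivity and concentration}

Let $F(y,z)$ be the expected infection time of $z$ in the box process started from the single site $y$ at time $0$.

\begin{lemma}\label{L:triangle}
For all $y,z\in V$, we have $F(0,z)\le F(0,y)+F(y,z)+CN^{1-c}$.
\end{lemma}

\begin{proof}
Assume $y\ne0$. Let $G$ be the expected infection time of $z$ when both $0$ and $y$ are infected at time $0$. First apply \eqref{E:time2} with $A=\{0\}$ and $o=y$. Here $H\le\int\P_s(\cV_s)\,ds=F(0,y)$, so
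\[
F(0,z)\le G+F(0,y)+CN^{1-c}.
\]
Next apply \eqref{E:time2} with $A=\{y\}$ and $o=0$. Since $H\ge0$, we get $G\le F(y,z)+CN^{1-c}$.
\end{proof}

\begin{lemma}\label{L:variance}
In the box process started from any state, $\operatorname{Var}T(z)\le CN^{2-c}$.
\end{lemma}

\begin{proof}
The martingale $F(\xi_t)$ is the compensated sum of its jumps. By \eqref{E:time1} and $\Pi_x\le1$,
\begin{align*}
\operatorname{Var}T(z)&=\E\int\sum_x\Lambda_x\big(F(\xi_t^x)-F(\xi_t)\big)^2dt\\
&\le M^2\,\E\int\sum_x\Lambda_x\Pi_x\,(r_x+\ell)^2\,dt .
\end{align*}
Let $\gamma=\eta/(2\alpha)$ and $r=N^{1-\gamma}$. If $r_x\le r$ and $y$ is infected, then $(r_x+\ell)^2\le2(r+\ell^2)|x-y|$. By \eqref{E:short}, the line of descent of $z$ has expected length at most $CL$. So by \eqref{E:line}, sites with $r_x\le r$ contribute at most $C(r+\ell^2)L\le CN^{2-c}$.

The other sites contribute at most $CN^{d+2}r^{d-\alpha}$ per unit time, and nothing after $z$ is infected. By Lemma \ref{L:wait}, their total contribution is at most $CN^{d+3}r^{d-\alpha}\le CN^{2-\eta/2}$.
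\end{proof}

\subsection{Proof of Theorem \ref{T:general}}

We return to the process on $\Z^d$. Let $\fm(x)$ be a median of $T(x)$.

Take $n$ large and $|y|,|z|\le n$. By Lemma \ref{L:wait}, there is $C_2$ such that the process from $y$ infects $z$ by time $C_2n$ except with probability $e^{-n}$. Let $N=C_3n$, where $C_3\ge2$ is an integer with $C_2\le\ep_0C_3/2$. Couple the process on $\Z^d$ and the box process, both started from $y$. They can be made to agree until the first leaves $V$ or the second uses one of its added rates $N^{-\alpha}$. By time $C_2n$, the first event has probability at most $CN^{-c}$ by Lemma \ref{L:paths}, as it needs a path of length at least $N/2$. The second has probability at most $C_2n|V|^2N^{-\alpha}\le CN^{-\eta}$.

Translation invariance, Lemma \ref{L:variance} and Chebyshev's inequality now give, for some $c>0$ and all large $n$,
\[
\P\big(|T(z-y)-F(y,z)|>\tfrac12n^{1-c}\big)\le n^{-c}.
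\]
In particular $|\fm(z-y)-F(y,z)|\le\frac12n^{1-c}$. This proves the concentration claim. With Lemma \ref{L:triangle}, it also gives
\begin{equation}\label{E:subadd}
\fm(x+y)\le\fm(x)+\fm(y)+C(1+|x|+|y|)^{1-c}\qquad(x,y\in\Z^d).
\end{equation}

We use the following extension of Fekete's lemma \cite{dBE,Ham}. Suppose $u_k\ge0$ and $u_{j+k}\le u_j+u_k+\Delta(j+k)$, where $\Delta\ge0$ is nondecreasing and $\sum_k\Delta(k)/k^2<\infty$. Then $u_k/k$ converges to a finite limit. Hence $\nu(x)=\lim_k\fm(kx)/k$ exists for $x\in\Z^d$. It is subadditive by \eqref{E:subadd}, and $\nu(kx)=k\nu(x)$ for positive integers $k$. Lemmas \ref{L:wait} and \ref{L:paths} give $\ep_0|x|\le\nu(x)\le C|x|$. So $\nu$ extends to a convex, positively homogeneous, Lipschitz function on $\R^d$. Set $\cK=\{\nu\le1\}$.

It remains to show that $T(x)/\nu(x)\to1$ almost surely as $|x|\to\infty$. For a positive integer $q$, let
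\[
G_q=\big\{\lfloor(1+1/q)^i\rfloor v:\ i\ge0,\ v\in\Z^d,\ |v|=q\big\}.
\]
By concentration and the Borel--Cantelli lemma, the convergence holds along $G_q$.

Next apply Lemma \ref{L:wait} at time $T(x)$. For large enough $C$, the probabilities
\[
\P\big(T(x')>T(x)+C|x-x'|+C\log(2+|x|)\big)
\]
are summable over all pairs $x,x'$, so almost surely only finitely many of these events occur. Every large $x$ is within distance $C|x|/q$ of a point of $G_q$. Using the bound in both directions, we get $\limsup|T(x)-\nu(x)|/|x|\le C/q$ almost surely. Letting $q\to\infty$ completes the proof. \qed

\section{Moving populations}\label{S:particles}

\subsection{The infected set as a growth process}

We treat the two particle systems together. For the infection, $p$ is the step law of simple random walk. For MDLA, $p$ is as in Theorem \ref{T:MDLA} and we set $D_I=\beta=0$. In both cases $p(x)\le C\ang x^{-\alpha}$, where $\ang x=1+|x|$. In this section, constants may depend on every parameter except $\mu$.

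For finite $A$, define a bounded operator on $\ell^\infty(\Z^d)$ by
\begin{align*}
(Q_Am)(x)={}&D_S\sum_{y\notin A}p(x-y)m(y)+D_I\one\{x\in A\}\sum_{y\in A}p(x-y)m(y)\\
&-k_A(x)m(x).
\end{align*}
Here $k_A(x)=D_I$ for $x\in A$, and $k_A(x)=D_S+\beta\sum_{y\in A}|x-y|^{-\alpha}$ for $x\notin A$. For a prescribed increasing family of sets $A_t$, let $m_t$ solve
\begin{equation}\label{E:m}
\partial_tm_t=Q_{A_t}m_t+\kappa(1-m_t),
\end{equation}
with $m_t\equiv1$ up to the first infection time. Then $\mu m_t(x)$ is the mean number of mobile particles at $x$ when the particles move independently in this prescribed environment. For MDLA this applies to $x\notin A_t$, and the values on $A_t$ play no role.

The constant $1$ is stationary for \eqref{E:m} when $A_t$ is empty. So $m_t$ depends only on the age vector at time $t$, and we write it as $m$. Define
\begin{equation}\label{E:rates}
\la_{yx}=
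\begin{cases}
\mu D_I\,p(x-y)\,m(y)+\mu\beta\,|x-y|^{-\alpha}\,m(x)&\text{for the infection},\\
\mu D_S\,p(x-y)\,m(x)&\text{for MDLA}.
\end{cases}
\end{equation}

\begin{proposition}\label{P:Poisson}
In both models, $(A_t)_{t\ge0}$ has the law of the growth process with memory with rates \eqref{E:rates}.
\end{proposition}

The proof is in Section \ref{S:Poisson}.

\begin{lemma}\label{L:m}
For all age vectors and all $x$, we have $c\le m(x)\le C$. The function $m(x)$ has the regularity in (G3), and
\[
\Big|\frac{\partial m(x)}{\partial a_w}\Big|\le C\ang{x-w}^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $P_{s,t}$ be the propagator of $\partial_tm=Q_{A_t}m$. Its entry $P_{s,t}(x,y)$ is the probability of moving from $y$ to $x$ for a killed walk with step law $p$ and jump rate at most $D=\max(D_S,D_I)$. Build this walk by thinning a rate-$D$ clock that is independent of its sequence of steps. If $Z$ is Poisson with mean $D(t-s)$, then
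\[
P_{s,t}(x,y)\le\sum_{n\ge0}\P(Z\ge n)\,p^{*n}(x-y).
\]
If $n\ge1$ steps sum to $x$, one of them has length at least $|x|/n$. Conditioning on the others gives $p^{*n}(x)\le Cn^{\alpha+1}\ang x^{-\alpha}$. Therefore
\begin{equation}\label{E:kernel}
P_{s,t}(x,y)\le C(1+t-s)^{\alpha+2}\ang{x-y}^{-\alpha}.
\end{equation}
Taking the first infection time to be $0$, we have
\[
m_t=e^{-\kappa t}P_{0,t}1+\kappa\int_0^te^{-\kappa(t-s)}P_{s,t}1\,ds.
\]
This is nonnegative, and it is bounded by \eqref{E:kernel}. The lower bound follows from $\partial_tm_t(x)\ge\kappa-Cm_t(x)$.

The function $m$ is continuous in the ages, and smooth on each region where their order is fixed. Suppose the positive ages are distinct. Let $s=t-a_w$, and let $A$ be the set of sites older than $w$. Increasing $a_w$ replaces $Q_A$ by $Q_{A\cup\{w\}}$ on a short interval before time $s$, so
\[
\frac{\partial m}{\partial a_w}=e^{-\kappa a_w}P_{s,t}\,(Q_{A\cup\{w\}}-Q_A)\,m_s .
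\]
By the definition of $Q_A$, the function $(Q_{A\cup\{w\}}-Q_A)m_s$ is at most $C\ang{v-w}^{-\alpha}$ in absolute value at $v$. Now apply \eqref{E:kernel} and the bound
\[
\sum_v\ang{x-v}^{-\alpha}\ang{v-w}^{-\alpha}\le C\ang{x-w}^{-\alpha}.
\]
The factor $e^{-\kappa a_w}$ absorbs the polynomial in \eqref{E:kernel}, which proves the derivative bound. That bound and continuity give the Lipschitz property.
\end{proof}

\subsection{Proof of Theorems \ref{T:SI} and \ref{T:MDLA}}

The rates \eqref{E:rates} satisfy (G1). By Lemma \ref{L:m} they satisfy (G3), and
\[
c\mu|x-y|^{-\alpha}\le\la_{yx}\le C\mu|x-y|^{-\alpha}.
\]
This gives (G2). The value $m(y)$ enters $\la_{yx}$ only when $y$ is a neighbour of $x$. So for $w\ne x$, Lemma \ref{L:m} gives
\[
\Big|\frac{\partial\la_{yx}}{\partial a_w}\Big|\le C\,\la_{yx}\,|x-w|^{-\alpha}\le\frac{C'}\mu\,\la_{yx}\,\la_{wx},
\]
with $C'$ independent of $\mu$. Thus \eqref{E:criterion} holds for $\mu\ge12C'$. Proposition \ref{P:Poisson} and Theorem \ref{T:general} complete the proof. \qed

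\section{Proof of Proposition \ref{P:Poisson}}\label{S:Poisson}

Mark each initial or newborn particle with all the randomness needed to run it in any environment. This consists of its steps, its lifetime, a jump clock with variables for thinning, and a transmission clock for each displacement. The marked particles form a Poisson process $\mathcal P$.

Say that a particle {\bf triggers} $(s,y,x)$ if it adds $x$ to the infected set at time $s$ by way of $y$. For the infection, this means that it steps from $y\in A_{s-}$ to $x\notin A_{s-}$, or that it is infected at $x$ by the settled particle at $y$. For MDLA, it means that it tries to jump from $x$ to $y$. A particle triggers at most once.

Fix $t$. A {\bf history} is a finite list $\mathcal H=(t_i,y_i,x_i)_{i\le k}$ of successive triggers in $[0,t]$. It determines the infected sets, and hence rates $\la^{\mathcal H}_{yx}(s)$ by \eqref{E:rates}. Run all particles independently in this prescribed environment. By \eqref{E:m} and the mapping theorem, their triggers form a Poisson process with intensity $\la^{\mathcal H}_{yx}(s)\,ds$ on pairs $y\in A_s$, $x\notin A_s$.

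Particles interact only through the infected set. Hence the particles that trigger by time $t$ are $v_1,\dots,v_k$, in that order, exactly when two conditions hold:
\begin{enumerate}[label=(\roman*)]
\item In the system containing only $v_1,\dots,v_k$, they all trigger by time $t$, in that order. Call the resulting history $\mathcal H$.
\item No other particle triggers by time $t$ in the environment given by $\mathcal H$.
\end{enumerate}
Sum over ordered $k$-tuples of points of $\mathcal P$ and apply the multivariate Mecke formula \cite[Theorem 4.4]{LP}. This replaces $v_1,\dots,v_k$ by variables integrated against the intensity of $\mathcal P$, and the other particles by an independent copy of $\mathcal P$. Condition (ii) then contributes a void probability. Until $v_i$ triggers, its environment is determined by the first $i-1$ triggers. So integrating over $v_i$ contributes $\la^{\mathcal H}_{y_ix_i}(t_i)\,dt_i$. The history therefore has density
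\[
\prod_{i=1}^k\la^{\mathcal H}_{y_ix_i}(t_i)\ \exp\Big(-\int_0^t\sum_{y\in A_s,\,x\notin A_s}\la^{\mathcal H}_{yx}(s)\,ds\Big).
\]
This is the density for the growth process with rates \eqref{E:rates}. That process does not explode, so the density has total mass $1$ and the two laws agree. \qed

\section{Proof of Lemma \ref{L:paths}}\label{S:paths}

We may assume that $L$ is large. Call a step $(y,x)$ {\bf fast} if $\omega_{yx}\le2\ep_0|x-y|$. Let $X_y$ be the length of the longest allowed fast step from $y$, or $0$ if there is none. The $X_y$ are independent, and for $j\ge0$,
\[
\P(X_y\ge2^j)\le\sum_{|v|\ge2^j}2\ep_0\overline\la\,|v|^{1-\alpha}\le C\ep_0\,2^{-j(d+\eta)}.
\]
Take a path from $0$ with length at least $L$ and weight at most $\ep_0L$. Stop it at the first step at which its length reaches $L$. The steps that are not fast have total length at most $L/2$, so the fast steps have total length at least $L/2$. Let $n_j$ be the number of steps whose starting point $y$ has $X_y\ge2^j$. Then $\sum_j2^jn_j\ge L/2$. Since $\sum_j(j+1)^{-2}<2$, there is some $j$ with
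\[
n_j\ge k_j:=\Big\lceil\frac{L\,2^{-j}}{4(j+1)^2}\Big\rceil .
\]
The starting points lie on a path from $0$ of length less than $L$. So there are distinct sites $v_1,\dots,v_{k_j}$ with $X_{v_i}\ge2^j$ and $\sum_i|v_i-v_{i-1}|\le L$, where $v_0=0$. The number of sequences of $k$ sites obeying this length bound is at most
\[
2^{dk}\binom{\lfloor L\rfloor+dk}{dk}\le\big(C(1+L/k)^d\big)^k.
\]
For a given $j$, the probability that such sites exist is thus at most
\[
\big(C\ep_0(j+1)^{2d}\,2^{-j\eta}\big)^{k_j}\le2^{-(1+j\eta/2)k_j},
\]
once $\ep_0$ is small enough.

If $2^j\le L/\log^4L$, then $k_j\ge c\log^2L$. These terms sum to at most $Ce^{-c\log^2L}$. They are the only ones that occur when the step length is restricted, which proves the second claim. For the remaining $j$ we use $k_j\ge1$, and those terms sum to at most $CL^{-\eta/4}$. This proves the first claim. \qed

\end{document}
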